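\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\brac}[1]{\left(#1\right)}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cF{\mathcal{F}}
\def\cP{\mathcal{P}}
\def\E{\mathbb{E}}
\def\one{\mathbf{1}}
\def\a{\alpha}
\def\b{\beta}
\def\e{\varepsilon}
\def\k{\kappa}
\def\l{\lambda}
\def\r{\rho}
\def\whp{w.h.p.}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Rainbow Connectivity of Randomly Colored Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An edge colored graph is rainbow connected if every two vertices are joined by a path on which no color is repeated. Give each edge of $G(n,p)$ one of $s$ colors at random. For $p=c\log n/n$ with $c>1$, Bradshaw and Mohar showed that the number of colors needed for rainbow connectivity is one of three consecutive integers.

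In this work we find the sharp threshold for every $s=s(n)\ge 2$. In the range of Bradshaw and Mohar we identify the number of colors exactly for almost all $n$, and up to two values for all $n$. We also prove that for $s\ge \frac{\log n}{\log\log n-1}+3$ the randomly colored graph process becomes rainbow connected at the moment when the last local obstruction disappears. This bound on $s$ is best possible up to the additive constant.
\end{abstract}

\section{Introduction}

When the edges of a network are of several types, it is natural to ask for routes that use no type twice. A path in an edge colored graph is {\em rainbow} if its edges have different colors, and the graph is {\em rainbow connected} if every two vertices are the ends of a rainbow path. The notion is due to Chartrand, Johns, McKeon and Zhang \cite{CJMZ}, who defined $rc(G)$ as the fewest colors with which a connected graph $G$ can be made rainbow connected.

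Most of the work on random graphs concerns the best possible coloring. Caro, Lev, Roditty, Tuza and Yuster \cite{CLRTY} located the threshold for $rc(G(n,p))\le 2$. Heckel and Riordan obtained the corresponding hitting time \cite{HR1} and studied every larger fixed number of colors \cite{HR2}. Frieze and Tsourakakis \cite{FT} treated $G(n,p)$ at the connectivity threshold, and Dudek, Frieze and Tsourakakis \cite{DFT} treated random regular graphs.

One can instead let the colors be random too, as Frieze and McKay \cite{FM} did for spanning trees and Ferber and Krivelevich \cite{FK} did for Hamilton cycles. There are two standard models. The graph $G_s(n,p)$ is $G(n,p)$ with each edge colored independently and uniformly from $[s]$. The family $\cF_s(n,p)$ is the union of $s$ independent copies of $G(n,p/s)$, the $i$th copy having color $i$. Throughout, $d=np$ and logarithms are natural.

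Bradshaw and Mohar \cite{BM} asked how many colors make these models rainbow connected \whp\footnote{We write \whp\ (with high probability) to mean with probability $1-o(1)$ as $n\to\infty$.} when $d=c\log n$ and $c>1$ is a constant. They proved that
\[
s\ge \frac{\log n}{\log (d/e)}+\frac32+o(1)\ \text{ colors suffice, while }\
s\le \frac{\log n}{\log (d/e)}-\frac12+o(1)\ \text{ do not.}
\]
This confines the answer to three consecutive integers and leaves open which of them is correct. Shang \cite{Sh} considered the analogous question for several disjoint rainbow paths.

In this paper we answer the question, and we determine the threshold for all other values of $s$ as well. The relevant parameter is
\[
\l=\l(s,d)=\frac{s!}{n}\brac{\frac ds}^s,
\]
which near the threshold is asymptotically the expected number of rainbow paths between two given vertices. For $c>0$ let $f(\a)=1-c(\a\log\a-\a+1)$. When $d\sim c\log n$, the expected number of vertices of degree $\a d$ is $n^{f(\a)+o(1)}$. For $c>1$ the set $\{\a:f(\a)\ge0\}$ is a compact interval in $(0,\infty)$, and we define
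\[
\k(c)=\max\left\{\frac{f(\a)+f(\b)}{\a\b}\ :\ f(\a)\ge0,\ f(\b)\ge0\right\},\qquad \k(\infty)=2.
\]

\begin{theorem}\label{main}
Let $s=s(n)\ge2$, let $\e>0$ be a constant, and let $G$ be $G_s(n,p)$ or $\cF_s(n,p)$. In (a) and (b) suppose that $d/\log n\to c\in(1,\infty]$.
\begin{enumerate}[(a)]
\item If $\l\ge(\k(c)+\e)\log n$, then \whp\ $G$ is rainbow connected.
\item If $\l\le(\k(c)-\e)\log n$, then \whp\ $G$ is not rainbow connected.
\item If $\l\le(2-\e)\log n$, then \whp\ $G$ is not rainbow connected, whatever the value of $d$.
\end{enumerate}
\end{theorem}

\noindent The case $c=\infty$ parallels the theorem of Bollob\'as \cite{Bo} on the diameter of $G(n,p)$. For finite $c$ the vertices of low degree matter, as they do for the diameter of sparse random graphs (see Riordan and Wormald \cite{RW}). Solving for $s$, and then for $d$, gives the following two statements, valid in both models.

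\begin{corollary}\label{cors}
Let $d=c\log n$, where $c>1$ is a constant, and let
\[
\sigma=\frac{\log n+\frac12\log\log n+\frac12\log\log\log n+\log\big(\k(c)/\sqrt{2\pi}\big)}{\log\log n+\log c-1}.
\]
For every constant $\e>0$, \whp\ $G$ is rainbow connected if $s\ge\sigma+\e/\log\log n$, and \whp\ it is not if $s\le\sigma-\e/\log\log n$. So the number of colors needed is always one of two consecutive integers, and it equals $\lceil\sigma\rceil$ along a set of $n$ of density one.
\end{corollary}

\begin{corollary}\label{cord}
Let $s=s(n)\ge2$ and $d^*=\max\{\log n,\ s(2n\log n/s!)^{1/s}\}$. For every constant $\e>0$, \whp\ $G$ is rainbow connected if $d\ge(1+\e)d^*$, and \whp\ it is not if $d\le(1-\e)d^*$.
\end{corollary}

When $s$ is large we can be much more precise. Call two non-adjacent vertices {\em blocked} if one of them is isolated, or if all the edges at these two vertices have the same color. A blocked pair is not joined by a rainbow path. Now add the edges of $K_n$ one at a time in random order, each with a uniformly random color from $[s]$. Let $\tau_0$ be the first time at which no pair is blocked, and let $\tau_{rc}$ be the first time at which the graph is rainbow connected. Put
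\[
s_0=\frac{\log n}{\log\log n-1}.
\]

\begin{theorem}\label{hit}
If $s\ge s_0+3$, then \whp\ $\tau_{rc}=\tau_0$. If $2\le s\le s_0$, then \whp\ $\tau_{rc}>\tau_0$.
\end{theorem}

\begin{corollary}\label{law}
Let $s\ge s_0+3$, $\nu_0=ne^{-d}$ and $\nu_1=ne^{-d}(e^{d/s}-1)$. If $\nu_0+s\nu_1^2/2\to x\in(0,\infty)$, then the probability that $G_s(n,p)$ is rainbow connected tends to $e^{-x}$.
\end{corollary}

\noindent For example, the threshold is $d=\log n+(3/2+o(1))\log\log n$ when $s=\lceil s_0\rceil+3$. It is $d=\log n+\log\log n-\frac12\log s+O(1)$ when $\log n\le s\le\log^2n$, and it merges with the connectivity threshold when $s\gg\log^2n$.

\section{Proof of Theorem~\ref{main}}

\subsection{Outline of strategy}
Fix two vertices $u,v$, and suppose that $d\sim c\log n$ with $c$ finite. We expose the edges at $u$ and $v$ and list the pairs of edges, one at each vertex, that have different colors. We then try to complete one of these pairs to a rainbow path through the unexposed part of the graph. Fixing many color-disjoint pairs of ends and then joining one of them is a device used in \cite{FT,DFT}. Here we make the connection by counting paths rather than by growing trees, because we cannot afford to waste a single color.

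We will see that if $u$ and $v$ have degrees $\a d$ and $\b d$, then they fail to be joined with probability $\exp(-(1+o(1))\a\b\l)$. There are $n^{f(\a)+f(\b)+o(1)}$ such pairs, provided that both degrees occur, and this explains $\k(c)$. Part (a) then follows from a union bound. The error term in the exponent is too large for a direct second moment proof of (b). We get around this with a correlation inequality (Lemma~\ref{corr}) which compares two failure events without estimating either of them.

\subsection{The two models}\label{models}
Let $q=p/s$. We view $\cF_s(n,p)$ as a random set of colored edges, each present independently with probability $q$. In both models rainbow connectivity is monotone in $p$. We pass to subsequences whenever convenient, and we assume that $\e\le1$. In (c) we may assume that $d\ge\frac12\log n$, since otherwise \whp\ there is an isolated vertex.

Stirling's formula gives
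\begin{equation}\label{stir}
\sqrt{2\pi s}\,(d/e)^s\le n\l\le\min\{e\sqrt s\,(d/e)^s,\ d^s\}.
\end{equation}
Also $\l(s+1,d)/\l(s,d)=d(1+1/s)^{-s}\ge d/e$. So $\l$ increases with $s$, and $\l\ge\l(2,d)=d^2/2n$. It follows that
\begin{equation}\label{small}
\l=O(\log n)\quad\text{implies}\quad s=o(\log n)\ \text{ and }\ d=O(\sqrt{n\log n}).
\end{equation}

If we keep one uniformly chosen color on each pair that has at least one, then $\cF_s(n,p)$ turns into $G_s(n,p')$, where $p'=1-(1-q)^s=p(1-O(p))$. In (a) we may assume by monotonicity that $d\le10\sqrt{n\log n}$, and in (b) and (c) we have \eqref{small}. Hence passing between $p$ and $p'$ changes $\l$ by a factor $1+o(1)$ if $s\le\log n$. If $s>\log n$, then $\l\ge n$ for both values. So it is enough to prove (a) for $G_s(n,p)$, and (b) and (c) for $\cF_s(n,p)$.

\subsection{Linking lemmata}
In this section $d\to\infty$. Let $X,Y,W$ be disjoint sets of vertices, let $\Pi\subseteq X\times Y$, and let $s/2\le a\le s$. Suppose that each $(x,y)\in\Pi$ is given a {\em palette} of exactly $a$ colors. A {\em link} is a colored path from $x$ to $y$, for some $(x,y)\in\Pi$, whose interior lies in $W$ and whose edges have distinct colors from the palette of $(x,y)$. We regard a link as a set of colored edges, and we only consider links of length at most $\log n$.

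Write $(a)_m=a(a-1)\cdots(a-m+1)$, and recall that $(a)_m\ge(a/e)^m$ for $m\le a$. Let
\[
\r_m=(a)_m\,q^m n^{m-1}.
\]
This bounds the expected number of links of length $m$ for one pair of $\Pi$. Since $nq=d/s$, we have
\begin{equation}\label{sumrho}
\sum_{m=1}^a\r_m=\r_a\sum_{m=1}^a\frac{(s/d)^{a-m}}{(a-m)!}\le e^{s/d}\r_a .
\end{equation}
Note that $\r_a=\l$ if $a=s$, and that $\r_a=\frac{s}{s-1}\l/d^2$ if $a=s-2$.

\begin{lemma}\label{overlap}
Let $P$ be a link from $x_0$ to $y_0$, and let $X'\subseteq X$ and $Y'\subseteq Y$ be non-empty. Then, summing over the links $Q\ne P$ of length $m$ from $X'$ to $Y'$,
\[
\sum_Q|P\cap Q|\,q^{|Q\setminus P|}\le\frac{100\r_m}{d}\brac{\one_{x_0\in X'}|Y'|+\one_{y_0\in Y'}|X'|+|X'||Y'|\frac{\log^2n}{n}}.
\]
\end{lemma}

\begin{proof}
Let $t=|P\cap Q|\ge1$. The interior of $P$ avoids $X\cup Y$ and $Q\neq P$, so $t<m$. Divide the shared edges into maximal runs along $Q$. A run containing the first edge of $Q$ is an initial segment of $P$, and it can occur only if $x_0\in X'$. Similarly, a run containing the last edge of $Q$ is a final segment of $P$. Call the other runs {\em inner}, and let $r$ be their number. An inner run of a given length is specified by its position in $Q$, its first vertex on $P$ and its direction, so there are at most $2\log^2n$ choices for it.

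The runs cover $t+r$ interior vertices of $Q$. Once the runs and the ends of $Q$ are chosen, there are at most $n^{m-1-t-r}$ choices for the other vertices and at most $(a-t)_{m-t}=(a)_m/(a)_t$ choices for the other colors. Using $t\le2^t$, these links contribute at most
\[
2^t\,n^{m-1-t-r}\frac{(a)_m}{(a)_t}\,q^{m-t}\le\r_m n^{-r}\brac{\frac{2e}{anq}}^t\le\r_m n^{-r}\brac{\frac{4e}{d}}^t .
\]
Let $\phi=\sum_{t\ge1}(4e/d)^t\le 22/d$ and $\psi=2\phi\log^2n/n$. We sum over the ends and the runs, and subtract the term with no runs. This bounds the whole sum by $\r_m$ times
\begin{multline*}
\frac{(|X'|+\one_{x_0\in X'}\phi)(|Y'|+\one_{y_0\in Y'}\phi)}{1-\psi}-|X'||Y'|\\
\le4\phi\brac{\one_{x_0\in X'}|Y'|+\one_{y_0\in Y'}|X'|}+2\psi|X'||Y'|,
\end{multline*}
as required.
\end{proof}

\begin{lemma}\label{join}
Suppose that $|W|\ge n-\sqrt n$ and $1\le m\le\min\{a,\log n\}$. In both models, the probability that no link of length $m$ is present is at most
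\begin{equation}\label{jan}
\exp\brac{-\frac{(1-o(1))\,|\Pi|\,\r_m}{1+200\r_m(|X|+|Y|)/d}}.
\end{equation}
\end{lemma}

\begin{proof}
Consider first $\cF_s(n,p)$. The expected number of links of length $m$ is $\mu=|\Pi|(|W|)_{m-1}(a)_mq^m=(1-o(1))|\Pi|\r_m$. Janson's inequality \cite[Theorem 2.18]{JLR} states that none is present with probability at most $\exp(-\mu^2/\overline\Delta)$. Here $\overline\Delta=\sum q^{|P\cup Q|}$, the sum being over ordered pairs of these links with $P\cap Q\ne\emptyset$, including $P=Q$. Since $|X|\le\sqrt n$, Lemma~\ref{overlap} gives $\overline\Delta\le\mu(1+200\r_m(|X|+|Y|)/d)$, and \eqref{jan} follows.

To pass to $G_s(n,p)$ we change the model on one pair of vertices at a time, following McDiarmid \cite{Mc}. Condition on all the other pairs. Either a link is already present, or there is a set $S$ of colors such that a link is present exactly when our pair carries a color from $S$. This has probability $1-(1-q)^{|S|}$ before the change and $|S|q$ after it. So no change makes a link less likely.
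\end{proof}

We will use the fact that \eqref{jan} is decreasing in $\r_m$, so that $\r_m$ may be replaced there by any lower bound.

\subsection{A correlation inequality}
Harris' inequality \cite{Ha} states that in a finite product space two decreasing events are positively correlated, while a decreasing event and an increasing event are negatively correlated. The next lemma limits the positive correlation. Its proof is in the spirit of the proof of Janson's inequality by Boppana and Spencer \cite{BS}.

\begin{lemma}\label{corr}
Let $\omega$ contain each element of a finite set $\Omega$ independently with probability $q\le1/2$. Let $\cA,\cB$ be families of non-empty subsets of $\Omega$. Let $A$ be the event that $\omega$ contains no member of $\cA$, and define $B$ similarly. Then
\[
\Pr(A\cap B)\le\Pr(A)\Pr(B)\exp\brac{2\sum_{P\in\cA}\sum_{Q\in\cB}|P\cap Q|\,q^{|P\cup Q|}}.
\]
\end{lemma}

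\begin{proof}
For $S\subseteq\Omega$ let $\omega,\omega'$ be two copies of the random set which agree on $S$ and are independent outside $S$. Put $F(S)=\Pr(\omega\in A,\ \omega'\in B)$. Then $F(\emptyset)=\Pr(A)\Pr(B)$ and $F(\Omega)=\Pr(A\cap B)$.

Fix $z\notin S$. Let $I_0$ and $I_1$ indicate whether $\omega\setminus\{z\}$ and $\omega\cup\{z\}$, respectively, lie in $A$. Define $J_0,J_1$ in the same way from $\omega'$ and $B$. Conditioning on all the other elements, we see that
\[
F(S\cup\{z\})-F(S)=q(1-q)\,\E\big[(I_0-I_1)(J_0-J_1)\big].
\]
If the product on the right is non-zero, then $I_0J_0=1$, and there are $P\in\cA$ and $Q\in\cB$ containing $z$ such that $P\setminus\{z\}\subseteq\omega$ and $Q\setminus\{z\}\subseteq\omega'$. For fixed $P,Q$ the last event is increasing and has probability at most $q^{|P\cup Q|-1}$, while $I_0J_0$ is decreasing. Moreover, $F(S)\ge(1-q)^2\E[I_0J_0]$. So Harris' inequality gives
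\[
F(S\cup\{z\})\le F(S)\brac{1+\frac1{1-q}\sum_{P,Q\ni z}q^{|P\cup Q|}}.
\]
Adding the elements of $\Omega$ to $S$ one at a time proves the lemma.
\end{proof}

\subsection{Binomial estimates}
Let $d\sim c\log n$ with $0<c<\infty$, and let $D$ be binomial with at least $n/2$ trials and mean $(1+o(1))d$. Stirling's formula and the Chernoff bound (see \cite[Section 2.1]{JLR}) give
\begin{align}
\Pr(D=i)&=n^{f(i/d)-1+o(1)}&&\text{uniformly for }1\le i=O(d),\label{point}\\
\Pr(D\le\a d)&\le n^{f(\a)-1+o(1)}&&\text{for fixed }0<\a\le1.\label{tail}
\end{align}
The bound in \eqref{tail} also holds for $\Pr(D\ge\a d)$ when $\a\ge1$.

\subsection{Joining every pair}
We now prove (a) for $G=G_s(n,p)$.

\subsubsection{Degree of order $\log n$}\label{upperlog}
Assume that $1<c<\infty$, and write $\k=\k(c)$. Let $J=\{\a:f(\a)\ge-\eta\}$. By compactness we can choose $\eta>0$ so small that $J$ is a compact interval in $(0,\infty)$ and
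\begin{equation}\label{gap}
f(\a)+f(\b)-(\k+\e)\a\b\le-\eta\qquad\text{for all }\a,\b\in J.
\end{equation}
By \eqref{stir} we have $s\ge(1-o(1))\log n/\log\log n$. Let $k=\lceil d/\sqrt{\log\log n}\rceil$. Then \whp\ the following hold.
\begin{enumerate}[(i)]
\item Every degree lies in $dJ$. This follows from \eqref{tail} and its upper tail version.
\item No two vertices have three common neighbors, since $n^5p^6=o(1)$.
\item No vertex has $k$ edges of one color. Indeed, $d/s=O(\log\log n)$, and so $ns(d/s)^k/k!\le nd\exp(-(1-o(1))k\log\log n)=o(1)$.
\end{enumerate}

Fix $u,v$ and expose the edges that meet them. Suppose that $u,v$ are non-adjacent, have degrees $i$ and $j$, and do not violate (i)--(iii). Put $X=N(u)\setminus N(v)$ and $Y=N(v)\setminus N(u)$, and let $W$ consist of the vertices outside $\{u,v\}\cup N(u)\cup N(v)$. Let $\Pi$ be the set of pairs $(x,y)$ for which $ux$ and $yv$ have different colors. The palette of such a pair consists of the other $a=s-2$ colors. Every link extends to a rainbow path from $u$ to $v$, and links use only unexposed pairs. By (ii) and (iii), $|\Pi|=(1-o(1))ij$.

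Take $m=\min\{s,\lfloor\log n\rfloor\}-2$. If $s\le\log n$, then $\r_m\ge\l/d^2$. Otherwise $\r_m\ge(d/2e)^m/n\ge1$. In both cases $\r_m\ge(\k+\e)\log n/d^2$. This lower bound is $o(1)$, and $|X|+|Y|=O(d)$. So by Lemma~\ref{join} there is no link with probability at most $n^{-(\k+\e)ij/d^2+o(1)}$. By \eqref{point} and \eqref{gap}, the expected number of such pairs $u,v$ with no rainbow path is at most
\[
\sum_{i,j\in dJ}n^{f(i/d)+f(j/d)-(\k+\e)ij/d^2+o(1)}\le n^{-\eta+o(1)}.
\]
This proves (a) for finite $c$.

\subsubsection{Larger degree}
Suppose now that $c=\infty$. Define $d_0\le d$ by $\l(s,d_0)=(2+\e)\log n$.

If $d_0/\log n\to\infty$, then we may assume by monotonicity that $d=d_0$, and so $s\le\log n$ by \eqref{small}. Apply Lemma~\ref{join} with $X=\{u\}$, $Y=\{v\}$, all other vertices in $W$, and $m=a=s$. Since $\r_s=\l=o(d)$, the pair $u,v$ is not joined with probability at most $n^{-2-\e+o(1)}$, and the union bound applies.

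Otherwise we may assume that $d_0\le K\log n$ for a constant $K\ge1$. Then $s\to\infty$ by \eqref{stir}, and $\l(s,2K\log n)\ge2^s\log n$. By Section~\ref{upperlog} the graph is \whp\ already rainbow connected at average degree $2K\log n\le d$.

\subsection{Finding a pair that is not joined}
Here we prove (b) and (c) for $\cF_s(n,p)$. Suppose that $\l\le t\log n$ for a constant $t>0$, and that one of the following holds:
\begin{itemize}
\item $d/\log n\to\infty$ and $t<2$;
\item $d/\log n\to c\in(0,\infty)$, and there are $\a,\b>0$ with $f(\a),f(\b)>0$ and $t\a\b<f(\a)+f(\b)$.
\end{itemize}
We show that \whp\ some pair is not joined by a rainbow path. This gives (b), by the definition of $\k(c)$ and continuity. It also gives (c), by taking $\a=\b=1$. By \eqref{small} we have $s=o(\log n)$, $s=o(d)$ and $q=o(1)$.

Let $\eta>0$ be a sufficiently small constant. Fix disjoint sets $C_1,C_2$ of $\lceil n^{1-\eta}\rceil$ vertices each, and let $C=C_1\cup C_2$. In each case we will choose $U\subseteq C_1$, $V\subseteq C_2$ and a set $\cP\subseteq U\times V$ of candidate pairs, possibly after exposing some edges. Each candidate $(u,v)$ will have its own links, running from a set $X_u$ of size $h$ to a set $Y_v$ of size $h'$. These sets will be disjoint for different vertices. A rainbow path from $u$ to $v$ that does not arise from one of the links of $(u,v)$ is called {\em stray}. Let $\phi_{uv}$ be the probability, given the exposed edges, that there is a stray path. Put $M=hh'\sum_m\r_m$, which bounds the expected number of links of a candidate. We will arrange that \whp
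\begin{gather}
|\cP|\ge\tfrac12|U||V|,\qquad |U|,|V|\ge n^\eta,\qquad |U||V|\ge n^\eta e^M,\label{c1}\\
M=O(\log n),\qquad d\min\{h,h'\}/\log n\to\infty,\qquad \sum_{(u,v)\in\cP}\phi_{uv}=o(|\cP|).\label{c2}
\end{gather}

\subsubsection{Candidates when the degree is large}
Let $d/\log n\to\infty$. We expose nothing. Take $U=C_1$, $V=C_2$, $\cP=U\times V$, $X_u=\{u\}$, $Y_v=\{v\}$, $W=[n]\setminus C$ and $a=s$. By \eqref{sumrho}, $M\le(t+o(1))\log n$. A stray path has an interior vertex in $C$, so $\phi_{uv}\le Ms|C|/n=o(1)$. Thus \eqref{c1} and \eqref{c2} hold if $4\eta<2-t$.

\subsubsection{Candidates when the degree is of order $\log n$}
Let $d/\log n\to c<\infty$. If $s<\log\log n$, then by \eqref{stir} and \eqref{sumrho} the expected number of rainbow paths between two fixed vertices is $o(1)$, and we are done. So assume that $s\ge\log\log n$. Choose $\eta$ so that $f(\a),f(\b)>3\eta$ and $f(\a)+f(\b)-t\a\b>4\eta$. Let $h=\lfloor\a d\rfloor$ and $h'=\lfloor\b d\rfloor$.

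Expose all colored edges that meet $C$. Let $U$ be the set of vertices of $C_1$ that send exactly $h$ colored edges out of $C$. Let $V$ be the set of vertices of $C_2$ that send exactly $h'$. By \eqref{point}, $|U|$ and $|V|$ are independent binomials with means $n^{f(\a)-\eta+o(1)}$ and $n^{f(\b)-\eta+o(1)}$, and so \whp\ they are asymptotic to these means.

Put $(u,v)\in U\times V$ in $\cP$ if $u$ and $v$ have no neighbor in $C$, their $h+h'$ edges lead to distinct vertices, and none of these vertices has another neighbor in $C$. Given that $u\in U$ and $v\in V$, this fails with probability $O(d^2|C|/n)=o(1)$. So \whp\ $|\cP|\ge|U||V|/2$.

Let $X_u=N(u)$, $Y_v=N(v)$ and $W=[n]\setminus(C\cup N(C))$. As in Section~\ref{upperlog}, we use the pairs $(x,y)\in X_u\times Y_v$ for which $ux$ and $yv$ have different colors, with the other $a=s-2$ colors as the palette. By \eqref{sumrho}, $M\le(1+o(1))hh'\l/d^2\le(t\a\b+o(1))\log n$. This gives \eqref{c1} and the first two parts of \eqref{c2}.

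It remains to consider stray paths. Such a path has the form $u,x,z_1,\dots,z_{m-1},y,v$ with some $z_i\in C\cup N(C)$. Condition only on the edges at $u$ and $v$, and suppose that these meet the requirements above. The expected number of rainbow paths with some $z_i\in C\cup X_u\cup Y_v$ is at most $Ms(|C|+h+h')/n$. On any other stray path, some $z_i$ is joined to $C\setminus\{u,v\}$ by an edge which is not on the path. The expected number of these paths is at most $Ms|C|d/n$. Both bounds are $o(1)$. Hence $\E\sum_{\cP}\phi_{uv}=o(\E|U|\,\E|V|)$, and the last part of \eqref{c2} follows from the Markov inequality.

\subsubsection{The second moment}
Condition on the exposed edges, and assume \eqref{c1} and \eqref{c2}. For $(u,v)\in\cP$ let $A_{uv}$ be the event that none of its links, of any length, is present. Let $\pi_{uv}=\Pr(A_{uv})$. By Harris' inequality,
\[
\pi_{uv}\ge\prod_P\brac{1-q^{|P|}}\ge e^{-(1+o(1))M}=e^{-M}n^{-o(1)},
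\]
where the product is over the links of $(u,v)$.

Distinct candidates $(u,v)$ and $(u',v')$ have no link in common. So Lemmas~\ref{overlap} and~\ref{corr} give
\[
\frac{\Pr(A_{uv}\cap A_{u'v'})}{\pi_{uv}\pi_{u'v'}}\le\exp\brac{\frac{200M^2}{d}\brac{\frac{\one_{u=u'}}{h}+\frac{\one_{v=v'}}{h'}+\frac{\log^2n}{n}}}.
\]
By \eqref{c2} this is $1+o(1)$ if the two candidates are disjoint, and $n^{o(1)}$ if they share a vertex. Let $Z=\sum_{\cP}\one_{A_{uv}}/\pi_{uv}$. Then $\E Z=|\cP|$, and by \eqref{c1},
\[
\E Z^2\le(1+o(1))|\cP|^2+n^{o(1)}|\cP|\brac{|U|+|V|+e^M}=(1+o(1))|\cP|^2.
\]
So \whp\ $Z\ge|\cP|/2$.

Let $Z'$ be the part of the sum $Z$ that comes from candidates with a stray path. Having a stray path is an increasing event, so Harris' inequality gives $\E Z'\le\sum_{\cP}\phi_{uv}=o(|\cP|)$. Thus \whp\ $Z'<Z$, and some candidate has neither a link nor a stray path. This completes the proof of Theorem~\ref{main}.

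\subsection{Solving for $s$ and for $d$}

\begin{proof}[Proof of Corollary~\ref{cors}]
For $s=\sigma+O(1)$, Stirling's formula gives
\[
\l=(1+o(1))\,\k(c)\,(d/e)^{s-\sigma}\log n,
\]
and $(d/e)^{\e/\log\log n}\to e^\e$. Since $\l$ increases with $s$, the first assertion follows from Theorem~\ref{main}. It decides every integer $s$ except at most one.

The derivative of $\sigma$ with respect to $n$ is $(1+o(1))/(n\log\log n)$. So for large $N$, only $O(\e N)$ values $n\in[N,2N]$ have $\sigma$ within $\e/\log\log n$ of an integer. Letting $\e$ tend to zero slowly gives the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cord}]
The second term in $d^*$ is the solution of $\l(s,d)=2\log n$. If $d\ge(1+\e)d^*$, then $\l\ge2(1+\e)^s\log n$, and we may assume that $d/\log n\to c>1$. If $c$ is finite, then $s\to\infty$ by \eqref{stir}. So Theorem~\ref{main}(a) applies whether or not $c$ is finite. If $d\le(1-\e)d^*$, then either $d\le(1-\e)\log n$ and \whp\ there is an isolated vertex, or Theorem~\ref{main}(c) applies.
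\end{proof}

\section{The case of many colors}
We realize the process by giving each pair of vertices an independent uniform time in $[0,1]$ and an independent uniform color. The graph $G_p$ formed by the pairs with time at most $p$ is distributed as $G_s(n,p)$. A pair that is not blocked never becomes blocked, and $\tau_0\le\tau_{rc}$.

\begin{proof}[Proof of Theorem~\ref{hit}]
Suppose first that $s\ge s_0+3$. Let $np_-=\log n-\log\log\log n$ and $np_+=3\log n$. Divide the colors into $100$ classes as equally as possible. For a small constant $\gamma>0$, call a vertex {\em rich} in $G_p$ if at least four classes each appear on at least $\gamma d$ of its edges. Otherwise call it {\em poor}. A poor vertex has fewer than $97\gamma d$ edges in some $97$ classes. By the Chernoff bound we can choose $\gamma$ so that, for $p\in\{p_-,p_+\}$, a vertex is poor with probability at most $e^{-0.9d}$. This remains true if we disregard one given pair at that vertex.

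It follows that \whp\ all vertices are rich in $G_{p_+}$, which therefore has no blocked pair. Also, \whp\ $G_{p_-}$ has an isolated vertex. Thus $p_-<\tau_0\le p_+$. From now on, rich and poor refer to $G_{p_-}$, and $d=np_-$. We claim that \whp
\begin{enumerate}[(i)]
\item no two poor vertices are adjacent in $G_{p_+}$, and
\item for all distinct rich vertices $u',v'$ and all distinct colors $b,b'$, there is a rainbow path from $u'$ to $v'$ in $G_{p_-}$ that avoids $b$ and $b'$.
\end{enumerate}
In (ii) we assume that $s\le n^5$. If $s>n^5$, then \whp\ no two pairs of vertices have the same color. In that case we need (ii) for just one fixed choice of $b,b'$, since every path is rainbow.

The expected number of pairs violating (i) is at most $n^2p_+e^{-1.8d}=o(1)$.

For (ii), fix $u',v',b,b'$ and expose the edges of $G_{p_-}$ at $u'$ and $v'$. Suppose that both vertices are rich. Then there are two different classes, containing neither $b$ nor $b'$, such that the first appears at least $\gamma d$ times at $u'$ and the second appears at least $\gamma d$ times at $v'$. Using edges from these classes, choose disjoint sets $X\subseteq N(u')\setminus\{v'\}$ and $Y\subseteq N(v')\setminus\{u'\}$, each of size $h=\lfloor\gamma d/3\rfloor$. Let $\Pi=X\times Y$, and let $W$ consist of the vertices outside $X\cup Y\cup\{u',v'\}$. The palette of $(x,y)$ omits $b$, $b'$ and the colors of $u'x$ and $yv'$, so $a=s-4$.

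Take $m=\lceil s_0\rceil-1\le a$. We have
\[
\frac{(a)_m}{a^m}\ge\frac{m!}{m^m}\ge\sqrt m\,e^{-m},\qquad \brac{\frac as}^m\ge e^{-4},\qquad \brac{\frac d{\log n}}^m=1-o(1).
\]
Since $(\log n/e)^{s_0}=n$, these give $\r_m=\Omega(\sqrt m/\log n)$. By Lemma~\ref{join}, there is no link with probability at most $\exp(-\Omega(\sqrt m\log n))$. This beats the at most $n^{12}$ choices of $u',v',b,b'$, and (ii) follows.

Now consider non-adjacent vertices $u,v$ of $G_{\tau_0}$. They are not blocked, so there are edges $e_u$ at $u$ and $e_v$ at $v$ with different colors. Let $u'=u$ if $u$ is rich, and otherwise let $u'$ be the other end of $e_u$. Define $v'$ in the same way. By (i), both $u'$ and $v'$ are rich. By (ii), they are joined by a rainbow path, trivial if $u'=v'$, that avoids the colors of $e_u$ and $e_v$. Adding $e_u$ and $e_v$ where needed gives a rainbow walk from $u$ to $v$, and this contains a rainbow path. Hence $\tau_{rc}=\tau_0$.

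Finally, suppose that $2\le s\le s_0$, and let $d=np=\frac{s}{s-1}(\log n+\log\log n)$. The probability that $G_p$ has a blocked pair is at most
\[
n(1-p)^{n-1}+n^2s(1-p+p/s)^{2(n-2)}=o(1)+O(s/\log^2n)=o(1).
\]
On the other hand, \eqref{stir} gives
\[
\l\le e\sqrt s\brac{\frac s{s-1}}^s\brac{1+\frac{\log\log n}{\log n}}^s=O(\sqrt s)=o(\log n).
\]
By Theorem~\ref{main}(c), \whp\ $\tau_0\le p<\tau_{rc}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{law}]
The hypothesis implies that $\log n-O(1)\le d\le3\log n$ for large $n$. Let $Z$ be the number of isolated vertices plus the number of blocked pairs of non-isolated vertices. By Theorem~\ref{hit} and the method of moments, it is enough to show that $\E(Z)_k\to x^k$ for each fixed $k$.

A term of $\E(Z)_k$ involves $h\le2k$ vertices. Their edges to the other $n-h$ vertices are independent. A given one of them has no such edge with probability $(1-p)^{n-h}\sim\nu_0/n$. It has at least one such edge, all in a given color, with probability $(1-p+p/s)^{n-h}-(1-p)^{n-h}\sim\nu_1/n$.

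We have $\nu_0=O(1)$ and $s\nu_1\le\nu_0de^{d/s}=\log^{O(1)}n$. So the terms in which two of the $h$ vertices are adjacent contribute $O(p(\nu_0+s\nu_1)^h)=o(1)$. In the other terms, group the non-isolated vertices by their color. A group has $j\ge2$ vertices and contributes a factor $O(s\nu_1^j)$. Since $\nu_1=O(s^{-1/2})=o(1)$, this factor is $O(1)$ for $j=2$ and $o(1)$ for $j\ge3$. What remains are the terms made of isolated vertices and disjoint pairs with distinct colors, and these sum to $(\nu_0+s\nu_1^2/2)^k+o(1)$.
\end{proof}

\section{Conclusion}
We have found the threshold for rainbow connectivity of a randomly colored random graph for every number of colors, and the hitting time when $s\ge s_0+3$. We have not determined the limiting probability inside the critical window of Theorem~\ref{main}, or the exact point between $s_0$ and $s_0+3$ at which the hitting time result begins to hold.

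For small $c$ the critical window may be delicate, because the two ends of a worst pair have different degrees. Indeed, a maximizer with $\a=\b$ in the definition of $\k(c)$ must satisfy $\a<1$ and $\a(2-\log\a)=2-2/c$. If $c<2e/(2e-3)\approx2.23$, this forces $\a<1/e$. But $y\mapsto f(e^y)$ is strictly convex for $y<-1$, so $(\a e^{\delta},\a e^{-\delta})$ does better than $(\a,\a)$ for small $\delta>0$.

\end{document}
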